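\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fisoc}[1]{\textup{\textbf{F-Isoc}}(#1)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{plain}
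\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Abelian Schemes of $\GL_2$-type and Ample Curves]
{Abelian Schemes of $\GL_2$-type and Ample Curves: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\Fq$ be a smooth projective variety. Krishnamoorthy and P\'al proved a
Lefschetz theorem that decides, in terms of $F$-isocrystals, when an abelian
scheme of $\GL_2$-type on an ample curve in $X$ extends up to isogeny away from
codimension 2. We give a short proof of their theorem. The abelian scheme is
deformed to a single infinitesimal neighborhood of the curve, and a moduli map is
then extended by Serre vanishing. The argument needs neither formal geometry nor
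the criterion for extending an abelian scheme along with its $p$-divisible group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a short proof of the following theorem of Krishnamoorthy and
P\'al \cite[Theorem 8.11]{KP21}. An abelian scheme $\pi\colon A\to S$ is of
\emph{$\GL_2$-type} if, for some prime $l\neq p$, the sheaf $R^1\pi_*\Qbar_l$ is a
direct sum of irreducible sheaves of rank 2 and determinant $\Qbar_l(-1)$. We
write $\DD$ for the contravariant Dieudonn\'e functor.

\begin{thm*}[\ref{thm:main}]
Every smooth projective variety $X/\Fq$ has an open subset $U$, with complement
of codimension at least 2, which has the following property. For each smooth
projective curve $C\subset U$ that is a complete intersection of smooth ample
divisors of $X$, and each abelian scheme $A_C\to C$ of $\GL_2$-type, these two
conditions are equivalent.
\begin{enumerate}
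\item $A_C$ is isogenous to the restriction of an abelian scheme $B_U\to U$ of
$\GL_2$-type.
\item $\DD(A_C[p^\infty])\otimes\Qbar_p$ is the restriction of an object
$\calE\in\fisoc{X}_{\Qbar_p}$.
\end{enumerate}
\end{thm*}

Its complex model is a result of Simpson \cite[Corollary 4.3]{Sim92}. The only
earlier proof we know is that of \cite{KP21}. It turns $\calE$ into a
Barsotti--Tate group on $U$ and deforms an abelian scheme isogenous to $A_C$ over
the formal completion of $X$ along $C$. Four further steps follow.
\begin{itemize}
\item A quasi-polarization is lifted, by a Lefschetz theorem for Barsotti--Tate
groups.
\item An $l$-adic companion of $\calE$ provides a finite \'etale cover of $X$ on
which there is a level structure.
\item The formal moduli map is algebraized on this cover, by the G3 and Lef
properties.
\item The resulting family is extended over the preimage of $U$ and descended.
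The extension rests on the answer to a question of Grothendieck, which occupies
\cite[\S6]{KP21}.
\end{itemize}

We avoid these four steps. Our main tool is the following statement. Its
conclusion is weaker than that of \cite[Corollary 8.6]{KP21}, but it holds over
any field of characteristic $p$ and its proof involves no isocrystals.

\begin{thm*}[\ref{thm:extension}]
Let $X$ be a smooth projective variety of dimension at least 2 over a field of
characteristic $p$, and let $C\subset X$ be a smooth curve that is a complete
intersection of smooth ample divisors. Let $A\to C$ be an abelian scheme. If
$A[p^\infty]$ extends to a Barsotti--Tate group on a Zariski neighborhood of $C$,
then $(A\times A^\vee)^4$ extends to an abelian scheme on a Zariski neighborhood
of $C$.
\end{thm*}

Here is the idea. The $p^2$-torsion of an abelian scheme can serve as a level
structure, so no cover of $X$ is needed. It also determines the Hodge bundle,
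which is ample on the moduli space. Hence the moduli map is given by sections of
a line bundle \emph{that already exists on $X$}, and such sections extend from one
sufficiently thick neighborhood of $C$. On a fixed thickening, a multiple of any
polarization lifts automatically. Its degree is not controlled, but Zarhin's
trick makes the degree irrelevant.

To pass from an unspecified neighborhood of $C$ to a fixed $U$, we count. Only
finitely many isogeny classes of simple abelian varieties over $\Fq(X)$ can occur,
so we choose $U$ in advance on which a member of each class has good reduction.

\begin{rem}
Several ideas are borrowed. The passage from $\calE$ to a Barsotti--Tate group,
its combination with Serre--Tate theory, and the use of a finiteness theorem to
choose $U$ come from \cite{KP21}. The work closest to our extension step is the
sequel \cite{KP22}, which proves a different theorem for non-proper $X$. It
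combines Zarhin's trick with the Hodge bundle of a Dieudonn\'e crystal, and it
extends moduli maps from infinitely many curves by the pigeonhole principle. That
the ample Hodge bundle depends only on the $p$-torsion also underlies Raynaud's
argument for the quasi-affineness of Ekedahl--Oort strata \cite{Oor01}. The moduli
space of Section \ref{sec:moduli} is a relative form of an Igusa variety.
\end{rem}

\begin{rem}
The results on $F$-isocrystals quoted in Section \ref{sec:coeff} are deep, and
Theorems \ref{thm:finite} and \ref{thm:compare} depend on the Langlands
correspondence and the theory of companions. The proof in \cite{KP21} uses them
too (with Lafforgue's bound in place of Theorem \ref{thm:DK}). The main inputs
that we add are the ampleness of the Hodge bundle, the isogeny theorem of Zarhin
and Mori, and the $l$-adic case of Theorem \ref{thm:finite}. We use no result of
\cite{KP21} or \cite{KP22}, and we do not reprove the answer to Grothendieck's
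question.
\end{rem}

The article is arranged as follows.
\begin{itemize}
\item Section \ref{sec:coeff} states what we need about lisse sheaves and
$F$-isocrystals.
\item Section \ref{sec:BT} builds Barsotti--Tate groups from $F$-isocrystals.
\item Section \ref{sec:moduli} constructs the moduli space.
\item Section \ref{sec:L1} proves Theorem \ref{thm:extension}.
\item Section \ref{sec:L2} chooses $U$ and proves Theorem \ref{thm:main}.
\end{itemize}

\section{Notation and Conventions}\label{sec:notation}

\begin{itemize}
\item Varieties are geometrically integral. Unless stated otherwise, $X$ is a
smooth projective variety of dimension $d\geq2$ over a field $k$ of characteristic
$p$, with function field $K$. Outside Sections \ref{sec:moduli} and \ref{sec:L1},
$k=\Fq$.
\item An open subset of $X$ is \emph{big} if its complement has codimension at
least 2.
\item An \emph{ample curve} is a smooth curve $C=D_1\cap\dots\cap D_{d-1}$, where
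the $D_i$ are smooth ample divisors. We put $C_t=tD_1\cap\dots\cap tD_{d-1}$, a
nilpotent thickening of $C$. An ample curve meets every divisor, so its open
neighborhoods are big.
\item BT stands for Barsotti--Tate. The dual of an abelian scheme or BT group is
marked by $\vee$.
\item A \emph{polarization} is a homomorphism $A\to A^\vee$ that comes from an
ample line bundle on each geometric fiber.
\item Over a normal integral noetherian base, every abelian scheme has a
polarization, and homomorphisms between generic fibers of abelian schemes extend
uniquely \cite[I.1.10(a), I.2.7]{FC90}. In particular, isogenies extend to
isogenies.
\end{itemize}

\section{Coefficient Objects}\label{sec:coeff}

Let $S/\Fq$ be a smooth variety. We write $\fisoc{S}$ for the category of
convergent $F$-isocrystals. For $E/\Qp$ finite, $\fisoc{S}_E$ consists of objects
with an action of $E$, and $\fisoc{S}_{\Qbar_p}$ is the 2-colimit of these
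categories. Fix an embedding $\Qbar\subset\Qbar_\lambda$ for every prime $\lambda$.

\begin{defn}
Let $S$ be projective. A \emph{$\lambda$-adic coefficient object} on $S$ is a lisse
$\Qbar_\lambda$-sheaf if $\lambda\ne p$, and an object of $\fisoc{S}_{\Qbar_p}$ if
$\lambda=p$. It is of \emph{$\GL_2$-type} if it is a direct sum of irreducible
objects of rank 2 and determinant $\Qbar_\lambda(-1)$.
\end{defn}

For an abelian scheme $\pi\colon A\to S$ we put $\calH_l(A)=R^1\pi_*\Qbar_l$ when
$l\neq p$, and $\calH_p(A)=\DD(A[p^\infty])\otimes\Qbar_p$. For an abelian variety
over a field, $\calH_l(A)$ is a Galois representation. We quote six theorems.

\begin{thm}[{Kedlaya, Shiho \cite[Theorem 5.1]{Ked22a}}]\label{thm:purity}
If $U\subset X$ is big, then restriction $\fisoc{X}\to\fisoc{U}$ is an equivalence.
\end{thm}

\begin{thm}[{Abe--Esnault \cite[2.3, 2.4]{AE19}}]\label{thm:AE}
If $C\subset X$ is an ample curve and $\calE\in\fisoc{X}_{\Qbar_p}$, then
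$H^0(X,\calE)\to H^0(C,\calE|_C)$ is bijective. Hence, taking Frobenius invariants
for internal Homs, restriction $\fisoc{X}_{\Qbar_p}\to\fisoc{C}_{\Qbar_p}$ is fully
faithful.
\end{thm}

\begin{thm}[{Deligne \cite[Theorem 1.1]{EK12}, Abe--Esnault \cite[4.3]{AE19}}]
\label{thm:finite}
For each prime $\lambda$, the irreducible $\lambda$-adic coefficient objects on $X$
of given rank and determinant form finitely many isomorphism classes.
\end{thm}

The sources state this up to constant twists. Only finitely many such twists
preserve the determinant.

\begin{thm}[{\cite[Theorem 3.3.1]{Ked22b}}]\label{thm:compare}
Suppose that, at every closed point, two coefficient objects have the same
characteristic polynomial of Frobenius, lying in $\Qbar[t]$. If one is irreducible,
so is the other. If they belong to the same prime, their semisimplifications are
isomorphic.
\end{thm}

\begin{thm}[{Drinfeld--Kedlaya \cite[Theorem 1.1.5]{DK17}}]\label{thm:DK}
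Consecutive generic slopes of an indecomposable object of $\fisoc{X}$ differ by at
most 1.
\end{thm}

\begin{thm}[{Zarhin, Mori \cite[XII.2.5]{MB85}}]\label{thm:isogeny}
For abelian varieties $A,B$ over a finitely generated field of characteristic $p$
and a prime $l\neq p$, the map
$\Hom(A,B)\otimes\Qbar_l\to\Hom_{\mathrm{Gal}}(\calH_l(B),\calH_l(A))$ is bijective.
\end{thm}

We draw two consequences.

\begin{lem}\label{lem:independence}
Let $A$ be an abelian scheme of $\GL_2$-type on a smooth projective connected
curve $C/\Fq$. Then $\calH_\lambda(A)$ is of $\GL_2$-type for every prime $\lambda$,
including $p$.
\end{lem}

\begin{proof}
Let $l\neq p$ be such that $\calH_l(A)$ is of $\GL_2$-type. The algebra
$\End(A)\otimes\Qbar$ is a product of matrix algebras; let $e_i$ be the diagonal
matrix units. By Theorem \ref{thm:isogeny}, each $e_i\calH_l(A)$ is indecomposable.
It is therefore irreducible of rank 2 with determinant $\Qbar_l(-1)$.

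Let $c\in C$ be a closed point and $\varphi$ the Frobenius endomorphism of $A_c$.
The trace of an endomorphism of $A_c$ on $\calH_\lambda(A_c)$ is an integer
independent of $\lambda$ (\cite[\S19]{Mum70}, \cite[Ch.~V]{Dem72}). By linearity,
the traces of the $e_i\varphi^m$, $m\geq0$, lie in $\Qbar$ and are independent of
$\lambda$. So are the rank and the Frobenius polynomials of $e_i\calH_\lambda(A)$.
By Theorem \ref{thm:compare}, this object is irreducible and its determinant is
$\Qbar_\lambda(-1)$.
\end{proof}

\begin{lem}\label{lem:slopes}
Let $\calF\in\fisoc{X}_E$ become irreducible of $\GL_2$-type over $\Qbar_p$. Then the
underlying object $\calD\in\fisoc{X}$ has generic slopes in $[0,1]$.
\end{lem}

\begin{proof}
As $\calF$ has rank 2 and its determinant has slope 1, the set of generic slopes
of $\calD$ has the form $\{s,1-s\}$. Let $\calS\subset\calD$ be a simple subobject.
Irreducibility gives $\calD=\sum_{\alpha\in E}\alpha\calS$, so $\calD$ is a power of
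$\calS$ and they have the same set of slopes. Theorem \ref{thm:DK} for $\calS$ gives
$|1-2s|\leq1$.
\end{proof}

\section{Barsotti--Tate Groups and Lattices}\label{sec:BT}

A \emph{Dieudonn\'e crystal} is a finite locally free crystal $N$ with maps
$F\colon\sigma^*N\to N$ and $V\colon N\to\sigma^*N$ satisfying $FV=p$ and $VF=p$.
Here $\sigma$ is the Frobenius.

\begin{thm}[{de Jong \cite[Main Theorem 1]{dJ95}}]\label{thm:dJ}
On a smooth scheme over a perfect field of characteristic $p$, the functor $\DD$
is an anti-equivalence from BT groups to Dieudonn\'e crystals.
\end{thm}

The next lemma is essentially \cite[Lemma 5.8]{KP21}, and the method goes back to
Katz \cite[Theorem 2.6.1]{Kat79}. We include a full proof.

\begin{lem}\label{lem:lattice}
If $\calD\in\fisoc{X}$ has generic slopes in $[0,1]$, then there is a BT group $G$
on a big open set $U$ with $\DD(G)\otimes\QQ\cong\calD|_U$.
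\end{lem}

\begin{proof}
Write $\calD=M_0\otimes\QQ$ for a coherent crystal $M_0$ without $p$-torsion
\cite[Theorem 2.2]{Ked22a}. Call a coherent crystal $M$ a \emph{lattice} if
$p^cM_0\subset M\subset p^{-c}M_0$ for some $c$.

We compute on smooth formal lifts $\Spf R$ of affine open subsets of $X$. There
$M_0[1/p]$ is a projective $R[1/p]$-module with connection, and a lattice is a
finitely generated $R$-submodule that spans it and is stable under the connection.
(Topological quasi-nilpotence is inherited from $M_0$.) Finite sums, finite
intersections and double duals commute with flat base change, so they glue to
operations on lattices. As Frobenius lifts are flat, these operations commute with
$\Phi M:=F(\sigma^*M)$. A lattice is reflexive exactly when
\begin{equation}\label{eq:reflexive}
M=M_0[1/p]\cap M_{(p)},
\end{equation}
where $M_{(p)}$ is the localization at the prime $pR$. Thus $\Phi$ and finite
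intersections preserve reflexivity.

Let $\Omega$ be an algebraic closure of $K$, and let $M_\Omega$ be the value of $M$
on $W(\Omega)$. Then $(\Phi M)_\Omega=FM_\Omega$ and
$(M^{\vee\vee})_\Omega=M_\Omega$. Since $R_{(p)}\to W(\Omega)$ is faithfully flat,
\eqref{eq:reflexive} shows that a strict inclusion of reflexive lattices stays
strict over $W(\Omega)$. So a monotone sequence of reflexive lattices stabilizes if
its values on $W(\Omega)$ lie between two fixed $W(\Omega)$-lattices.

By the slope hypothesis and the Dieudonn\'e--Manin classification,
$(M_0)_\Omega[1/p]$ contains a $W(\Omega)$-lattice $\Lambda$ with
$p\Lambda\subset F\Lambda\subset\Lambda$. Choose $M$ maximal among reflexive
lattices with $M_\Omega\subset\Lambda$. As $(M+\Phi M)^{\vee\vee}$ is another such
lattice, $\Phi M\subset M$. Now put $\Psi=p^{-1}\Phi$ and
\[
N_r=M\cap\Psi M\cap\dots\cap\Psi^rM.
\]
Each $N_r$ is reflexive and satisfies $\Phi N_r\subset N_r$. Choose $c$ with
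$p^c\Lambda\subset M_\Omega$. Since $\Lambda\subset p^{-1}F\Lambda$, we have
$p^c\Lambda\subset(N_r)_\Omega$ for all $r$. Hence the $N_r$ stabilize at a lattice
$N$, and $N=M\cap\Psi N$. Therefore
\[
pN\subset\Phi N\subset N.
\]
By \eqref{eq:reflexive}, $N/pN$ is a torsion-free $\calO_X$-module, so it is locally
free on a big open set $U$. As $N$ has no $p$-torsion, $N|_U$ is locally free too.
Thus $(N|_U,F,pF^{-1})$ is a Dieudonn\'e crystal, and Theorem \ref{thm:dJ} gives $G$.
\end{proof}

\section{A Moduli Space}\label{sec:moduli}

In this section and the next, $k$ is any field of characteristic $p$. For a group
scheme $Z\to T$, let $\omega_Z$ be the pullback of $\Omega^1_{Z/T}$ along the zero
section.

\begin{thm}[{\cite[Ch.~7]{MFK94}, \cite[V.2.5]{FC90}}]\label{thm:hodge}
Let $n\geq3$ be prime to $p$. Principally polarized abelian schemes $Z$ of
dimension $g$ with an isomorphism $(\ZZ/n)^{2g}\cong Z[n]$ have a quasi-projective
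fine moduli scheme $\scrA_{g,n}$ over $k$. The Hodge bundle $\det\omega_Z$ of the
universal family is ample.
\end{thm}

Over $\bar k$, this scheme is a finite disjoint union of copies of the moduli
scheme with symplectic level structure treated in \cite{FC90}. We next note that
Serre's rigidity lemma, with its usual proof, applies to $p$-power torsion.

\begin{lem}\label{lem:serre}
An automorphism $\alpha$ of a polarized abelian variety $Z$ that is trivial on the
group scheme $Z[p^2]$ is the identity.
\end{lem}

\begin{proof}
The order of $\alpha$ is finite \cite[\S21, Theorem 5]{Mum70}, and
$\alpha-1=p^2\beta$ with $\beta\in\End(Z)$. Let $\zeta$ be an eigenvalue of $\alpha$
on $\calH_l(Z)$. Then $(\zeta-1)/p^2$ is an algebraic integer whose conjugates have
absolute value at most $2/p^2<1$. So $\zeta=1$, and hence $\alpha=1$.
\end{proof}

\begin{prop}\label{prop:moduli}
Let $G$ be a BT group of height $2g$ on an open set $U\subset X$. There are a
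quasi-projective $k$-scheme $\scrM$, a morphism $\rho\colon\scrM\to U$, an abelian
scheme $\calZ\to\scrM$ and a line bundle $L$ on $X$ with the following properties.
\begin{enumerate}
\item The bundle $\rho^*L$ is very ample.
\item Let $Z$ be a principally polarized abelian scheme over a noetherian
$U$-scheme $T$. If $Z[p^2]\cong G[p^2]_T$ as group schemes, then $Z\cong s^*\calZ$
for some $U$-morphism $s\colon T\to\scrM$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $n\geq 3$ prime to $p$, and let $Z^{\mathrm{u}}$ be the universal family on
$\scrA_{g,n}$. Let
\[
\scrI=\mathbf{Isom}\bigl(Z^{\mathrm{u}}[p^2],\,G[p^2]\bigr)
\longrightarrow\scrA_{g,n}\times U
\]
be the scheme of isomorphisms of group schemes. It is affine and of finite type
over $\scrA_{g,n}\times U$, being closed in the scheme of linear isomorphisms between
the two Hopf algebras. By Theorem \ref{thm:hodge}, for $\calO_X(1)$ ample, the
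pullback of $\det\omega_{Z^{\mathrm{u}}}\boxtimes\calO_X(1)$ to $\scrI$ is ample.

In characteristic $p$ we have $\omega_{Z^{\mathrm{u}}}=\omega_{Z^{\mathrm{u}}[p^2]}$, and
on $\scrI$ this is identified with the pullback of the vector bundle
$\omega_{G[p^2]}$. As $X$ is smooth, $\det\omega_{G[p^2]}\otimes\calO_X(1)$ extends
from $U$ to a line bundle $L_0$ on $X$. We have shown that $L_0$ becomes ample on
$\scrI$.

The group $\Gamma=\GL_{2g}(\ZZ/n)$ acts on $\scrI$ over $U$, and on its universal
family, by changing the level structure. If $\gamma$ fixes a geometric point, then
$\gamma$ is induced by an automorphism of the polarized abelian variety that is
trivial on the $p^2$-torsion. So $\gamma=1$ by Lemma \ref{lem:serre}. Thus $\scrI$ is
a $\Gamma$-torsor over the quasi-projective scheme $\scrM=\scrI/\Gamma$. The
universal family is quasi-projective, so it descends to an abelian scheme
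$\calZ\to\scrM$. Ampleness descends along the finite \'etale cover $\scrI\to\scrM$ by
taking norms. Hence a power $L$ of $L_0$ satisfies (1).

In (2), let $T'\to T$ be the $\Gamma$-torsor of level structures on $Z$. The given
data define an equivariant $U$-morphism $T'\to\scrI$, under which the universal
family pulls back equivariantly to $Z_{T'}$. Dividing by $\Gamma$ gives $s$.
\end{proof}

\section{Lefschetz Theorems I}\label{sec:L1}

We recall three classical facts and then prove the extension theorem.

\begin{lem}\label{lem:koszul}
Let $C\subset X$ be an ample curve and $L$ a line bundle on $X$. Then
$H^0(X,L)\to H^0(C_t,L)$ is bijective for all large $t$. Moreover, $C$ is connected
and $\pi_1(C)\to\pi_1(X)$ is surjective.
\end{lem}

\begin{proof}
The kernel $J$ of $L\to L|_{C_t}$ has a Koszul resolution
$0\to P_{d-1}\to\dots\to P_1\to J\to0$, where $P_r$ is the sum of the bundles
$L(-tD_{i_1}-\dots-tD_{i_r})$ for $i_1<\dots<i_r$. For large $t$, Serre duality and
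Serre vanishing give $H^i(X,P_r)=0$ for $i<d$. Hence $H^0(X,J)=H^1(X,J)=0$, which
is the first claim. The same argument applies to the structure sheaf of any
connected finite \'etale cover of $X$. It shows that the preimage of $C$ in the cover
is connected, which gives the other claims.
\end{proof}

\begin{thm}[{Serre--Tate, Drinfeld \cite[1.2.1, 1.1.3]{Kat81}}]\label{thm:ST}
Let $T_0\subset T$ be a nilpotent thickening of noetherian schemes of
characteristic $p$.
\begin{enumerate}
\item If $A_0\to T_0$ is an abelian scheme and $G$ is a BT group on $T$ lifting
$A_0[p^\infty]$, then $A_0$ lifts to an abelian scheme $A\to T$ with
$A[p^\infty]\cong G$.
\item If $A,B$ are abelian schemes on $T$ and $f\colon A_{T_0}\to B_{T_0}$ is a
homomorphism, then $p^af$ lifts to $T$ for some $a\geq0$.
\end{enumerate}
\end{thm}

The reference treats affine $T$. The lifts are unique (in (1), up to unique
isomorphism), so they glue.

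\begin{lem}[{Zarhin's trick, cf.\ \cite[Ch.~IX]{MB85}}]\label{lem:zarhin}
If an abelian scheme $A$ over a connected noetherian scheme has a polarization
$\theta$, then $(A\times A^\vee)^4$ has a principal polarization.
\end{lem}

\begin{proof}
Choose $m\geq1$ and $\theta'\colon A^\vee\to A$ with $\theta'\theta=m$ and
$\theta\theta'=m$. Multiplication by an integral quaternion of norm $m-1$ gives a
matrix $Q\in M_4(\ZZ)$ with $Q^{\mathsf T}Q=QQ^{\mathsf T}=m-1$. The homomorphism
\[
\mu=\begin{pmatrix}\theta&Q\\Q^{\mathsf T}&\theta'\end{pmatrix}\colon
A^4\times(A^\vee)^4\to(A^\vee)^4\times A^4
\qquad\text{has inverse}\qquad
\begin{pmatrix}\theta'&-Q\\-Q^{\mathsf T}&\theta\end{pmatrix}.
\]
Its pullback along the isogeny $(x,y)\mapsto(x-Qy,\theta y)$ is the product
polarization on $A^4\times A^4$. Hence $\mu$ is a polarization on every geometric
fiber.
\end{proof}

\begin{thm}\label{thm:extension}
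Let $C\subset X$ be an ample curve and $A\to C$ an abelian scheme. Suppose that
$A[p^\infty]\cong G|_C$ for a BT group $G$ on an open set $U\supset C$. Then
$(A\times A^\vee)^4$ extends to an abelian scheme on some open set $U'\supset C$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:moduli} to the BT group $(G\times G^\vee)^4$, and embed
$\scrM$ in $\PP^r$ by means of $\rho^*L$. Choose $e\geq1$ such that the closure
$\overline{\scrM}$ is cut out by forms of degree $e$. By Lemma \ref{lem:koszul}, we
may fix $t$ such that
\begin{equation}\label{eq:t}
H^0(X,L^{\otimes j})\xrightarrow{\ \sim\ }H^0(C_t,L^{\otimes j})
\qquad\text{for } j=1 \text{ and } j=e.
\end{equation}

By Theorem \ref{thm:ST}, $A$ lifts to an abelian scheme $A_t\to C_t$ with BT group
$G|_{C_t}$, and a positive multiple of a polarization of $A$ lifts to a homomorphism
$A_t\to A_t^\vee$. This lift is a polarization, because $C$ and $C_t$ have the same
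geometric points. By Lemma \ref{lem:zarhin}, $(A_t\times A_t^\vee)^4$ has a principal
polarization. Its BT group is the restriction of $(G\times G^\vee)^4$. So it is
isomorphic to $s^*\calZ$ for a $U$-morphism $s\colon C_t\to\scrM$.

Since $\rho\circ s$ is the inclusion, $s^*\calO(1)\cong L|_{C_t}$. By \eqref{eq:t},
the homogeneous coordinates of $s$ extend to sections $s_0,\dots,s_r\in H^0(X,L)$,
which have no common zero on $C$. If a form $P$ of degree $e$ vanishes on
$\overline{\scrM}$, then $P(s_0,\dots,s_r)$ vanishes on $C_t$, hence on $X$ by
\eqref{eq:t}. Thus $f=(s_0:\dots:s_r)$ is a morphism from a neighborhood of $C$ to
$\overline{\scrM}$ that extends $s$. The abelian scheme $f^*\calZ$ on
$U'=f^{-1}(\scrM)$ is the required extension.
\end{proof}

\begin{rem}
The order of the choices matters. The degree of the lifted polarization may grow
with $t$. But $\scrM$ classifies principal polarizations and imposes no
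compatibility between them and the $p^2$-torsion, so $t$ can be fixed first.
\end{rem}

\section{Lefschetz Theorems II}\label{sec:L2}

We return to $k=\Fq$ and fix a prime $l\neq p$. By Zariski--Nagata purity,
$\pi_1(U)=\pi_1(X)$ for every big open set $U$.

\begin{defn}
An abelian variety $B/K$ is \emph{admissible} if the Galois representation
$\calH_l(B)$ comes from a lisse sheaf of $\GL_2$-type on $X$.
\end{defn}

\begin{lem}\label{lem:admissible}
There are a big open set $U_0$ and abelian schemes $B_1,\dots,B_b$ of $\GL_2$-type
on $U_0$ with the following properties.
\begin{enumerate}
\item Every admissible abelian variety is isogenous to a product of copies of the
$B_{j,K}$.
\item For every ample curve $C\subset U_0$, the generic fiber of each $B_j|_C$ is
simple.
\end{enumerate}
\end{lem}

\begin{proof}
The simple isogeny factors of an admissible abelian variety are admissible. By
Theorem \ref{thm:isogeny}, the sheaves of two non-isogenous simple admissible
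abelian varieties have no irreducible summand in common. By Theorem
\ref{thm:finite}, there are therefore finitely many such isogeny classes. Let
$B_{1,K},\dots,B_{b,K}$ represent them. This gives (1).

Each $\calH_l(B_{j,K})$ is unramified at the points of codimension 1 of $X$. By the
N\'eron--Ogg--Shafarevich criterion \cite[7.4, Theorem 5]{BLR90}, $B_{j,K}$ extends to
an abelian scheme near each such point. These extensions are unique up to unique
isomorphism (Section \ref{sec:notation}), so they glue over a big open set. Let
$U_0$ be the intersection of these $b$ open sets.

In (2), the map $\pi_1(C)\to\pi_1(U_0)$ is surjective by Lemma \ref{lem:koszul}.
Theorem \ref{thm:isogeny}, over $K$ and over $\Fq(C)$, then shows that
$\End(B_j)\otimes\QQ\to\End(B_j|_C)\otimes\QQ$ is an isomorphism. So the target is a
division algebra.
\end{proof}

\begin{thm}\label{thm:main}
Every smooth projective variety $X/\Fq$ has a big open subset $U$ with the following
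property. For each ample curve $C\subset U$ and each abelian scheme $A_C\to C$ of
$\GL_2$-type, these two conditions are equivalent.
\begin{enumerate}
\item $A_C$ is isogenous to the restriction of an abelian scheme $B_U\to U$ of
$\GL_2$-type.
\item $\DD(A_C[p^\infty])\otimes\Qbar_p$ is the restriction of an object
$\calE\in\fisoc{X}_{\Qbar_p}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\dim X\leq1$, the statement is trivial with $U=X$. Assume $\dim X\geq2$.

\emph{Choice of $U$.} By Theorem \ref{thm:finite}, $\fisoc{X}_{\Qbar_p}$ has finitely
many irreducible objects $\calF_1,\dots,\calF_a$ of $\GL_2$-type. Choose models of them
over one finite extension $E/\Qp$, with underlying objects $\calD_i\in\fisoc{X}$. By
Lemmas \ref{lem:slopes} and \ref{lem:lattice}, there is a big open set $U$ carrying BT
groups $G_1,\dots,G_a$ with $\DD(G_i)\otimes\QQ\cong\calD_i|_U$. Replace $U$ by its
intersection with the set $U_0$ of Lemma \ref{lem:admissible}. These choices involve
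neither $C$ nor $A_C$.

\emph{(1) implies (2).} By Theorem \ref{thm:purity}, $\DD(B_U[p^\infty])\otimes\QQ$
extends to $X$. Isogenous abelian schemes on $C$ have isomorphic $F$-isocrystals,
so (2) holds.

\emph{(2) implies (1).} By Lemma \ref{lem:independence}, $\calE|_C\cong\calH_p(A_C)$ is
a direct sum of irreducible objects of rank 2 and determinant $\Qbar_p(-1)$. By
Theorem \ref{thm:AE}, the projectors of this decomposition extend to $X$, and so do
the isomorphisms of the determinants with $\Qbar_p(-1)$. The resulting summands of
$\calE$ are irreducible, because their restrictions are. Hence
\[
\calH_p(A_C)\cong\bigoplus_i\calF_i^{m_i}|_C
\]
for some $m_i\geq0$. This isomorphism is defined over a finite extension $E'/E$. Put
$r=[E':\Qp]$ and $G=\prod_iG_i^{m_i[E':E]}$. Forgetting the action of $E'$, we obtain
\[
\DD(A_C^r[p^\infty])\otimes\QQ\cong\DD(G|_C)\otimes\QQ.
\]
Clear denominators in this isomorphism and its inverse. By Theorem \ref{thm:dJ}, we
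get homomorphisms in both directions between $A_C^r[p^\infty]$ and $G|_C$ whose
composites are a power of $p$. These are isogenies \cite[\S3.3]{CCO14}. Let $A'$ be
the quotient of $A_C^r$ by the kernel of $A_C^r[p^\infty]\to G|_C$. Then
$A'[p^\infty]\cong G|_C$.

Theorem \ref{thm:extension} now gives an abelian scheme $Z$ on an open set $U'$, with
$C\subset U'\subset U$, such that $Z|_C\cong(A'\times A'^\vee)^4$. Thus $Z|_C$ is
isogenous to $A_C^{8r}$, and $\calH_l(Z|_C)$ is of $\GL_2$-type by Lemma
\ref{lem:independence}. Since $\pi_1(C)\to\pi_1(U')=\pi_1(X)$ is surjective, $Z_K$ is
admissible. By Lemma \ref{lem:admissible}(1), $Z_K$ is isogenous to a product of
copies of the $B_{j,K}$. This isogeny extends over $U'$, and we restrict it to $C$.
We find that $A_C^{8r}$ is isogenous to a product of copies of the $B_j|_C$.

These factors have simple generic fibers by Lemma \ref{lem:admissible}(2). By
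Poincar\'e reducibility over $\Fq(C)$, it follows that $A_C$ itself is isogenous to
$\prod_jB_j^{n_j}|_C$ for some $n_j\geq0$. The abelian scheme
$B_U=\prod_jB_j^{n_j}|_U$ is of $\GL_2$-type and satisfies (1).
\end{proof}

\end{document}
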